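\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathbb N}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title{The Hilbert Basis Theorem for Smash Products\\ with Commutative Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

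\begin{abstract}
We show that the smash product of a noetherian algebra with a noetherian Hopf algebra need not be noetherian. Namely, we construct an action of the coordinate algebra $\OO(\SL_2)$ on a non-commutative principal ideal domain $A$ such that $A\#\OO(\SL_2)$ is neither left nor right noetherian. For commutative Hopf algebras over an algebraically closed field of characteristic zero we give a complete answer: $A\#\OO(G)$ is noetherian for every noetherian module algebra $A$ if and only if the identity component of $G$ is solvable. The construction is based on invertible rectangular Manin matrices and on semistable representations of a quiver.
\end{abstract}

\noindent\emph{Key words:} smash products; noetherian rings; Manin matrices; Galois objects

\noindent\emph{2020 Mathematics Subject Classification:} 16S40; 16P40; 16T05; 16G20

\section{Introduction}

The basis theorem, which goes back to the work of Hilbert of 1890, says that a polynomial ring over a noetherian ring is noetherian. Its proof by leading coefficients was later adapted to skew polynomial and skew Laurent rings. In the 50s P.~Hall applied it to group rings of polycyclic-by-finite groups~\cite{Hall}. The same argument works for skew group rings of these groups and for the rings obtained from an action of a finite-dimensional Lie algebra by derivations, see~\cite[Chapter~1]{MR}.

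The last two constructions are smash products $A\#H$, where a Hopf algebra $H$ acts on an algebra $A$. In both cases $H$ is noetherian, and $A\#H$ is noetherian whenever $A$ is. The same holds for any finite-dimensional $H$, since then $A\#H$ is a finitely generated $A$-module. This leads to the following question: \emph{is the smash product of a noetherian algebra with a noetherian Hopf algebra always noetherian?} It is a basic case of the problem of deciding when a twisted tensor product of noetherian algebras is noetherian, which was raised by Ocal and Oswald~\cite{OO}. A similar question for double Ore extensions was asked in~\cite[Question~4.12]{ZZ}. To our knowledge, the question on smash products has remained open even for the coordinate algebras $H=\OO(G)$ of affine algebraic groups. For these Hopf algebras and the trivial action the answer is given by Hilbert's theorem itself.

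The closest known phenomenon concerns Galois objects. Manin proposed to study the morphisms of quadratic algebras given by matrices with non-commuting entries~\cite{Manin}. They are now called Manin matrices. For quadratic algebras with one relation they lead to the quantum groups of bilinear forms~\cite{DVL,Gur}. Bichon proved that two bilinear forms of different sizes can be related by an invertible rectangular matrix of this kind~\cite{Bi03}. In particular, $\OO(\SL_2)$ has a Galois object generated by the entries of an invertible $2\times3$ matrix. Such an algebra cannot be noetherian. Related non-noetherian algebras and module categories were studied in~\cite{EO,Zh}. However, this Galois object is not a smash product, nor even a crossed product, of the base field with $\OO(\SL_2)$, so it does not answer the question.

In this paper we answer the question in the negative. We show that the dimensions defined by an arbitrary Galois object of $\OO(G)$ can be realised on the torsion modules of a principal ideal domain $A$ with an action of $\OO(G)$ (Theorem~\ref{ThReal}). For $G=\SL_2$ the action is described by a homomorphism $\sigma\colon A\to\Mat_2(A)$, and we obtain a non-zero non-unit $f\in A$ such that the cokernel of $\sigma(f)$ is a sum of \emph{three} copies of $A/Af$. Over the smash product $R=A\#\OO(\SL_2)$ the matrix $\sigma(f)$ is conjugate to $\operatorname{diag}(f,f)$. Hence $(R/Rf)^2\cong(R/Rf)^3$, and $R$ is not noetherian (Theorem~\ref{ThSL}).

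This allows us to determine all the commutative Hopf algebras, over an algebraically closed field of characteristic zero, for which the basis theorem holds. They are exactly the algebras $\OO(G)$, where the identity component of $G$ is solvable (Theorem~\ref{ThMain}).

The domain $A$ is obtained by localising a hereditary category at a class of semistable objects. For tame hereditary algebras this way of producing hereditary noetherian rings is due to Crawley-Boevey~\cite{CB}. It rests on Ringel's modules of rank one~\cite{Ri}, on perpendicular categories~\cite{GL} and on Schofield's theory of universal localisation (see~\cite{Sch}). We use these ideas for a quiver with infinitely many arrows, and prove directly what we need. The main point is to choose the quiver and the localisation so that they are compatible with two different fibre functors at once.

The text is arranged in the following way.

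Section~\ref{secSG} contains the preliminaries. In Section~\ref{secAct} we write actions of $\OO(G)$ in matrix form. In Sections~\ref{secGal} and~\ref{secSL} we recall Galois objects and the example for $\SL_2$.

Section~\ref{secQ} deals with representations of a quiver with three vertices. In Section~\ref{secReg} we define regular, positive and negative representations. In Section~\ref{secTens} we multiply them by $G$-modules. In Section~\ref{secNeg} we introduce the class at which we localise.

In Section~\ref{secA} we construct the algebra $A$ (Section~\ref{secY}), prove that it is a principal ideal domain (Section~\ref{secPID}) and define the action on it (Section~\ref{secH}).

The main results are proved in Section~\ref{secMain}. Appendix~\ref{appTw} contains a lemma on linear matrices, which is used in Section~\ref{secTens}.

\section{Smash products and Galois objects}\label{secSG}

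We work over an algebraically closed field $k$. Its characteristic is arbitrary except in Section~\ref{secSolv}. Algebras are associative and unital. A \emph{principal ideal domain} is a domain, not necessarily commutative, in which all left ideals and all right ideals are principal.

Let $G$ be a (reduced) affine algebraic group and $H=\OO(G)$. A \emph{$G$-module} always means a finite-dimensional right $H$-comodule. If $W$ is a $G$-module with a basis $(e_i)$, we write the coaction as $e_j\mapsto\sum_ie_i\otimes u_{ij}$. The matrix $u_W=(u_{ij})$ is invertible over $H$, and $g\in G$ acts on $W$ by $u_W(g)$. The evaluations $\ev_g\colon H\to k$ separate the elements of $H$. In particular, the subcomodules of $W$ are its $G$-stable subspaces.

\subsection{Actions in matrix form}\label{secAct}

Let $A$ be an $H$-module algebra. The smash product $A\#H$ is the space $A\otimes H$ with the multiplication $(ah)(bh')=\sum a(h_{(1)}\cdot b)\,h_{(2)}h'$. Since the antipode of $H$ is bijective, a basis of $H$ is a basis of $A\#H$ both as a left and as a right $A$-module. For $a\in A$ put $\sigma_W(a)=(u_{ij}\cdot a)\in A\otimes\End(W)$. Then $u_{ij}a=\sum_l(u_{il}\cdot a)u_{lj}$, so over $A\#H$ we have
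\begin{equation}\label{conj}
 \sigma_W(a)=u_W\,\operatorname{diag}(a,\dots,a)\,u_W^{-1}.
\end{equation}

\begin{Lem}\label{LemAct}
Let $A$ be an algebra and let $\sigma_W\colon A\to A\otimes\End(W)$ be algebra homomorphisms given for all $G$-modules $W$. Suppose that $\sigma_k=\id$, that $\varphi\,\sigma_W(a)=\sigma_{W'}(a)\,\varphi$ for every morphism $\varphi\colon W\to W'$, and that
\begin{equation}\label{mult}
 \sigma_{W\otimes W'}(a)_{ii',jj'}=\sigma_{W'}\big(\sigma_W(a)_{ij}\big)_{i'j'}.
\end{equation}
Then $A$ has an $H$-module algebra structure such that $\sigma_W(a)=(u_{ij}\cdot a)$.
\end{Lem}

\begin{proof}
For $h\in H$ choose a finite-dimensional subcomodule $W\subset H$ containing $h$ and set $h\cdot a=(\id\otimes\varepsilon)(\sigma_W(a)h)$. By naturality this does not depend on $W$. For any $W$ and fixed $i$ the formula $e_j\mapsto u_{ij}$ defines a comodule map $W\to H$. Naturality with respect to this map gives $\sigma_W(a)_{ij}=u_{ij}\cdot a$. The elements $u_{ij}$ span $H$. Hence the fact that the $\sigma_W$ are homomorphisms means that $h\cdot(ab)=\sum(h_{(1)}\cdot a)(h_{(2)}\cdot b)$ and $h\cdot1=\varepsilon(h)1$. The remaining assumptions give $1\cdot a=a$ and $(hh')\cdot a=h'\cdot(h\cdot a)$. This is a left action since $H$ is commutative.
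\end{proof}

\subsection{Galois objects and rectangular matrices}\label{secGal}

A \emph{Galois object} is a non-zero left $H$-comodule algebra $Z$, with coaction $\lambda(z)=\sum z_{(-1)}\otimes z_{(0)}$, such that the map
\[
 \kappa\colon Z\otimes Z\to H\otimes Z,\qquad \kappa(z\otimes z')=\sum z_{(-1)}\otimes z_{(0)}z',
\]
is bijective. Put $\lambda_g=(\ev_g\otimes\id)\lambda\in\End(Z)$. For a $G$-module $W$ consider the cotensor product
\[
 \Omega W=\{\xi\in W\otimes Z\mid(g\otimes\id)\xi=(\id\otimes\lambda_g)\xi\ \ \forall\,g\in G\}.
\]

\begin{Prop}[{\cite{Ul}, see also \cite[Section~1.4]{Bi14}}]\label{PropUl}
The functor $\Omega$ is exact, the spaces $\Omega W$ are finite-dimensional and $\Omega k=k$. The maps
\[
 \Omega W\otimes\Omega W'\to\Omega(W\otimes W'),\qquad \mu_W\colon\Omega W\otimes Z\to W\otimes Z,
\]
induced by the multiplication of $Z$, are bijective.
\end{Prop}

Write a basis of $\Omega W$ as $\xi_b=\sum_ie_i\otimes t_{ib}$. Then $t=(t_{ib})$ is the matrix of the isomorphism $\mu_W$ of right $Z$-modules. It is invertible, although it may be rectangular. Let $s=(s_{bj})$ be its inverse and put $s(w)=\mu_W^{-1}(w\otimes1)$, so that $s(e_j)=\sum_b\xi_b\otimes s_{bj}$. If $t'$, $s'$ are the matrices for $W'$, then the matrices for $W\otimes W'$ have the entries
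\begin{equation}\label{tt}
 t_{ib}t'_{i'b'}\qquad\text{and}\qquad s'_{b'j'}s_{bj}.
\end{equation}
From the definition of $\Omega W$ we obtain the first of the formulae
\begin{equation}\label{lamt}
 \lambda(t_{ib})=\sum_lu_{il}\otimes t_{lb},\qquad \lambda(s_{bj})=\sum_l\big(u_W^{-1}\big)_{lj}\otimes s_{bl},
\end{equation}
and the second one follows by inverting the matrices.

\begin{Lem}\label{LemSub}
Let $W$ be a $G$-module.
\begin{itemize}
\item[$(a)$] For any subspace $U'\subset\Omega W$ the space $U=\{w\in W\mid s(w)\in U'\otimes Z\}$ is a submodule of $W$, and $\Omega U\subset U'$.
\item[$(b)$] For any $\xi\in\Omega W$ the smallest subspace $U\subset W$ with $\xi\in U\otimes Z$ is a submodule, and $\xi\in\Omega U$.
\end{itemize}
\end{Lem}

\begin{proof}
$(a)$ By~\eqref{lamt} we have $(\id\otimes\lambda_g)s(w)=s(g^{-1}w)$, so $U$ is $G$-stable. If $\xi\in\Omega U\subset U\otimes Z$, then $\xi\otimes1=\mu_W^{-1}(\xi)\in s(U)Z\subset U'\otimes Z$.

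$(b)$ We have $(g\otimes\id)\xi=(\id\otimes\lambda_g)\xi\in U\otimes Z$. Hence $gU\subset U$.
\end{proof}

\subsection{The case of $\SL_2$}\label{secSL}

Choose $q\in k$ with $q^2+3q+1=0$ and put
\[
 E=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad F=\begin{pmatrix}0&0&1\\0&1&0\\q&0&0\end{pmatrix}.
\]
Let $Z$ be the algebra generated by the entries of a $2\times3$ matrix $M$ with the relations
\begin{equation}\label{EF}
 M^\top EM=F,\qquad MF^{-1}M^\top=E^{-1}.
\end{equation}
By the first relation, $M$ is a Manin matrix for the quadratic algebras $k[y_1,y_2]$ and $k\langle x_1,x_2,x_3\rangle/(x_1x_3+x_2^2+qx_3x_1)$. That is, the formula $y_i\mapsto\sum_bM_{ib}\otimes x_b$ defines a homomorphism from the former algebra to the tensor product of $Z$ with the latter. The two relations together say that $M$ is invertible, with the inverse $F^{-1}M^\top E$.

Bichon proved the following in~\cite[Section~3]{Bi03}, see also~\cite[Section~3]{Bi14}. If $F$ is an invertible matrix of size at least $2$ with $\tr(F^{-1}F^\top)=\tr(E^{-1}E^\top)$, then the algebra defined by~\eqref{EF} is non-zero. Moreover, it is a Galois object for $\OO(\SL_2)$ with the coaction $\lambda(M_{ib})=\sum_lu_{il}\otimes M_{lb}$, where $(u_{il})$ is the matrix of the standard module $V=k^2$. In our case the traces are $q+1+q^{-1}$ and $-2$, so they are equal.

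The three columns of $M$ belong to $\Omega V$ and form a basis of the right $Z$-module $V\otimes Z$. Since $\mu_V$ is bijective, they form a basis of $\Omega V$. Thus
\begin{equation}\label{dim3}
 \dim V=2,\qquad\dim\Omega V=3.
\end{equation}

\section{A quiver with three vertices}\label{secQ}

In this section and in Section~\ref{secA} we fix an arbitrary $G$ and a Galois object $Z$. We define a category on which the $G$-modules act. At two of the vertices $W$ acts by its underlying space, and at the third vertex it acts by $\Omega W$.

\subsection{Regular, positive and negative representations}\label{secReg}

\begin{Def}
A \emph{representation} $X$ consists of vector spaces $X_0$, $X_1$, $X_2$ and linear maps
\[
 \alpha_m\colon X_0\to X_2,\qquad\beta_m\colon X_0\to X_1\otimes Z,\qquad\gamma_m\colon X_1\to X_2\otimes Z,\qquad m\in\NN,
\]
such that each vector is annihilated by all but finitely many of them. A morphism is a triple of linear maps commuting with all $\alpha_m$, $\beta_m$, $\gamma_m$.
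\end{Def}

The representations form an abelian category. Denote by $S_i$ the one-dimensional representation concentrated at the vertex $i$. As for any quiver, $\Hom(X,Y)$ and $\Ext(X,Y)=\Ext^1(X,Y)$ are the kernel and the cokernel of the commutator map
\[
 \bigoplus_{i}\Hom_k(X_i,Y_i)\to\Hom_k\big(X_0,Y_2^{(\NN)}\big)\oplus\Hom_k\big(X_0,(Y_1\otimes Z)^{(\NN)}\big)\oplus\Hom_k\big(X_1,(Y_2\otimes Z)^{(\NN)}\big).
\]
Both sides are exact in $X$ and in $Y$. Hence a short exact sequence in either argument gives a six-term exact sequence, and $\Ext$ is right exact. If $X$ is finite-dimensional, then $\Hom(X,-)$ and $\Ext(X,-)$ commute with directed unions.

For a finite-dimensional representation put $\theta(X)=\dim X_2-\dim X_0$.

\begin{Def}
A finite-dimensional representation $X$ is called
\begin{itemize}
\item \emph{regular} if $\theta(X)=0$ and $\theta(P)\ge0$ for all subrepresentations $P$;
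\item \emph{positive} if $\theta(P)>0$ for all non-zero subrepresentations $P$;
\item \emph{negative} if $\theta(Q)<0$ for all non-zero quotients $Q$.
\end{itemize}
\end{Def}

The regular representations are the semistable ones in the sense of~\cite{King}. Note that $S_2$ is positive and $S_1$ is regular.

\begin{Lem}\label{LemReg}\leavevmode
\begin{itemize}
\item[$(a)$] A subrepresentation or a quotient of a regular representation is regular if $\theta$ vanishes on it. Regular representations are closed under extensions and under kernels, images and cokernels of morphisms between them.
\item[$(b)$] There are no non-zero morphisms from a regular or negative representation to a positive one, nor from a negative representation to a regular one.
\item[$(c)$] If $Y$, $Y'$ are positive and $\theta(Y)=1$, then any non-zero morphism $Y\to Y'$ is injective.
\end{itemize}
\end{Lem}

\begin{proof}
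The function $\theta$ is additive. This gives the first statement of $(a)$ and the closure under extensions, and shows that $\theta\le0$ on the quotients of a regular representation. The image of a morphism is both a quotient of the source and a subrepresentation of the target. Comparing the two inequalities for it, we obtain the rest of $(a)$, and also $(b)$. In $(c)$ a non-zero kernel would have $\theta\ge1$, so the image would have $\theta\le0$.
\end{proof}

Thus the regular representations form an abelian category whose objects have finite length. Composition factors are always understood in this category.

\subsection{Multiplication by $G$-modules}\label{secTens}

For a representation $X$ and a $G$-module $W$ define a representation $X\odot W$ on the spaces
\[
 X_0\otimes W,\qquad X_1\otimes\Omega W,\qquad X_2\otimes W
\]
by the formulae
\begin{align*}
 \alpha_m(x\otimes e_j)&=\alpha_m(x)\otimes e_j,\\
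 \beta_m(x\otimes e_j)&=\sum\sum_bx'\otimes\xi_b\otimes s_{bj}z,&&\text{where }\ \beta_m(x)=\sum x'\otimes z,\\
 \gamma_m(x\otimes\xi_b)&=\sum\sum_ix'\otimes e_i\otimes zt_{ib},&&\text{where }\ \gamma_m(x)=\sum x'\otimes z.
\end{align*}
Since $\mu_W$ is natural in $W$, this is a bifunctor. It is exact in each argument. By Proposition~\ref{PropUl} and~\eqref{tt} we have the identifications $(X\odot W)\odot W'=X\odot(W\otimes W')$ and $X\odot k=X$, so the monoidal category of $G$-modules acts on the representations. Therefore the evaluation and coevaluation maps make $-\odot W^*$ both left and right adjoint to $-\odot W$. These functors are exact, so the adjunction isomorphisms hold for $\Ext$ as well as for $\Hom$.

We write $X\otimes W$ for the tensor product of $X$ with the underlying space of $W$, which is a sum of $\dim W$ copies of $X$. In this notation
\begin{equation}\label{SW}
 S_2\odot W=S_2\otimes W,\qquad S_1\odot W\cong S_1^{\dim\Omega W}.
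\end{equation}

\begin{Prop}\label{PropTens}
If $X$ is regular, then $X\odot W$ is regular.
\end{Prop}

\begin{proof}
For a finite-dimensional $X$ consider the maps
\[
 c_{mn}=(\gamma_m\otimes\id)\beta_n\colon X_0\to X_2\otimes Z\otimes Z.
\]
Let $\LL(X)\subset\Hom_k(X_0,X_2)$ be the span of the $\alpha_m$ and of all contractions of the $c_{mn}$ with linear functionals on $Z\otimes Z$. The subrepresentation generated by a subspace $P_0\subset X_0$ has the component $\LL(X)P_0$ at the vertex $2$. Hence $X$ is regular iff $\theta(X)=0$ and $\dim\LL(X)P_0\ge\dim P_0$ for all $P_0$.

Let us compare $\LL(X)$ with $\LL(X\odot W)$. If $c_{mn}(x)=\sum x''\otimes z\otimes z'$ in $X$, then in $X\odot W$ we have
\[
 c_{mn}(x\otimes e_j)=\sum\sum_{i,b}x''\otimes e_i\otimes zt_{ib}\otimes s_{bj}z'.
\]
By~\eqref{lamt} and $ts=1$,
\[
 \kappa\Big(\sum_bzt_{ib}\otimes s_{bj}z'\Big)=\sum\sum_{l,b}z_{(-1)}u_{il}\otimes z_{(0)}t_{lb}s_{bj}z'=\kappa(z\otimes z')\,(u_{ij}\otimes1).
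\]
Let $g\in G$ and $\varphi\in Z^*$, and let $\ell\in\LL(X)$ be the contraction of $c_{mn}$ with $(\ev_g\otimes\varphi)\kappa$. The last formula shows that the same contraction for $X\odot W$ equals $\ell\otimes u_W(g)$. The functionals $(\ev_g\otimes\varphi)\kappa$ separate the elements of $Z\otimes Z$. Therefore these maps $\ell$, together with the $\alpha_m$, span $\LL(X)$.

We have found a spanning set $\ell_1,\dots,\ell_p$ of $\LL(X)$ and invertible operators $g_1,\dots,g_p$ on $W$ such that $\ell_i\otimes g_i\in\LL(X\odot W)$. It remains to apply Lemma~\ref{LemTw}.
\end{proof}

\subsection{Negligible representations}\label{secNeg}

\begin{Def}
A regular representation $K$ is called \emph{negligible} if $S_1$ is not a composition factor of $K\odot W$ for any $G$-module $W$.
\end{Def}

The negligible representations are closed under extensions, regular subrepresentations, regular quotients and the functors $-\odot W$. Also $\Hom(S_1,K)=0$ for any negligible $K$. The next proposition shows that there are many such representations.

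\begin{Prop}\label{PropNeg}\leavevmode
\begin{itemize}
\item[$(a)$] If $Y$ is positive and $r=\theta(Y)$, then there is an exact sequence $0\to Y\to K\to S_0^r\to0$ with $K$ negligible. All $Y\odot W$ are positive.
\item[$(b)$] If $T$ is negative and $r=-\theta(T)$, then there is an exact sequence $0\to S_2^r\to K\to T\to0$ with $K$ negligible. All $T\odot W$ are negative.
\end{itemize}
\end{Prop}

\begin{proof}
A finite-dimensional representation involves only finitely many indices $m$. We call the other indices new.

$(a)$ Put $K_0=Y_0\oplus k^r$, $K_1=Y_1$, $K_2=Y_2$ and extend the maps of $Y$ by zero on $k^r$. Let $\pi_1,\dots,\pi_r$ be the coordinates on $k^r$, regarded as functionals on $K_0$ vanishing on $Y_0$. Using distinct new indices, we add the maps $\alpha_m(x)=\pi_p(x)y$ for all $p$ and all $y$ from a basis of $Y_2$. In the same way we add the maps $\beta_m(x)=\pi_p(x)y\otimes1$ for all $p$ and all $y$ from a basis of $Y_1$. This gives the required exact sequence.

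A subrepresentation $P\subset K$ either lies in $Y$ or has $P_2=K_2$. In both cases $\theta(P)\ge0$, so $K$ is regular. By Proposition~\ref{PropTens} any subrepresentation $P\subset Y\odot W\subset K\odot W$ has $\theta(P)\ge0$. If $P\ne0$ and $\theta(P)=0$, then $P$ is regular, and by adjunction there is a non-zero morphism from the regular representation $P\odot W^*$ to $Y$. This contradicts Lemma~\ref{LemReg}$(b)$. Hence $Y\odot W$ is positive for every $W$.

Now let $P\subset K\odot W$ be a regular subrepresentation. Denote by $U\subset W$ the submodule generated by the vectors $v_p=(\pi_p\otimes\id)v$, where $v\in P_0$. We claim that
\begin{equation}\label{P1}
 P_1=K_1\otimes\Omega U.
\end{equation}
The image of $P$ in $K\odot(W/U)$ lies in the positive representation $Y\odot(W/U)$, so it vanishes. Thus $P\subset K\odot U$, which gives one inclusion. For the other one put $U'=\{\xi\in\Omega W\mid K_1\otimes\xi\subset P_1\}$. The new maps $\beta_m$ send $v\in P_0$ to the elements $y\otimes s(v_p)$, and these must lie in $P_1\otimes Z$. Hence $s(v_p)\in U'\otimes Z$. By Lemma~\ref{LemSub}$(a)$ we obtain $\Omega U\subset U'$, which proves~\eqref{P1}.

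In particular, $P_1$ is determined by $P_0$. Therefore $K\odot W$ has no regular subrepresentations $P\subset P'$ with $P'/P\cong S_1$, and $K$ is negligible.

$(b)$ Put $K_0=T_0$, $K_1=T_1$, $K_2=T_2\oplus k^r$ and keep the maps of $T$. Using distinct new indices, we add maps $\alpha_m$ forming a basis of $\Hom_k(T_0,k^r)$. We also add the maps $\gamma_m(x)=\psi(x)\otimes1$, where $\psi$ runs over a basis of $\Hom_k(T_1,k^r)$.

Let $P\subset K$ be a subrepresentation. If $P_0=0$, then $\theta(P)\ge0$. Otherwise $P_2\supset k^r$, so $K/P$ is a quotient of $T$ and again $\theta(P)\ge0$. Hence $K$ is regular. Any quotient $Q$ of $T\odot W$ is a quotient of $K\odot W$, so $\theta(Q)\le0$. If $Q\ne0$ and $\theta(Q)=0$, then we get a non-zero morphism from $T$ to the regular representation $Q\odot W^*$, which is impossible. Hence $T\odot W$ is negative for every $W$.

Let $P\subset K\odot W$ be regular, and let $U\subset W$ be the largest submodule with $k^r\otimes U\subset P_2$. We claim that~\eqref{P1} holds again. The morphism $K\odot U\to(K\odot W)/P$ factors through the negative representation $T\odot U$ and has a regular target. So it vanishes, and $K_1\otimes\Omega U\subset P_1$. Conversely, let $v\in P_1$, $\varphi\in K_1^*$ and $\xi=(\varphi\otimes\id)v\in\Omega W\subset W\otimes Z$. Applying the new maps $\gamma_m$ to $v$, we see that $k^r\otimes\xi\subset P_2\otimes Z$. By Lemma~\ref{LemSub}$(b)$ and the maximality of $U$ this implies $\xi\in\Omega U$. Hence $v\in K_1\otimes\Omega U$.

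Thus $P_1$ is determined by $P_2$, and $K$ is negligible as before.
\end{proof}

\section{The principal ideal domain}\label{secA}

Here we adjoin to $S_2$ all its extensions by negligible representations. The algebra $A$ is the endomorphism algebra of the resulting infinite-dimensional representation.

\subsection{The representation $Y_\infty$}\label{secY}

Let us call a representation $L$ \emph{closed} if $\Hom(K,L)=0$ and $\Ext(K,L)=0$ for all negligible $K$. If $L$ is closed and $Y/X$ is negligible, then the restriction $\Hom(Y,L)\to\Hom(X,L)$ is bijective.

\begin{Prop}\label{PropY}
There is a closed representation $Y_\infty\supset S_2$ which is a directed union of positive subrepresentations $Y\supset S_2$ with negligible quotients $Y/S_2$.
\end{Prop}

\begin{proof}
Call $Y\supset S_2$ admissible if $Y/S_2$ is negligible. Then $\theta(Y)=1$ and $\theta\ge0$ on all subrepresentations of $Y$. Let $\varphi\colon X\to Y$ be a morphism from a regular $X$. The kernel of the composition $X\to Y/S_2$ is regular, and $\varphi$ maps it to $S_2$, hence to zero. So $\varphi(X)$ meets $S_2$ trivially and is isomorphic to a regular subrepresentation of $Y/S_2$.

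It follows that $Y$ has a largest regular subrepresentation $Y^{\rm reg}$ and that $\overline Y=Y/Y^{\rm reg}$ is admissible. A subrepresentation of $\overline Y$ with $\theta=0$ has a regular preimage in $Y$, so it is zero. Thus $\overline Y$ is positive.

Let $Y$, $Y'$ be positive and admissible. There is at most one morphism $Y\to Y'$ identical on $S_2$, since $\Hom(Y/S_2,Y')=0$. It is injective by Lemma~\ref{LemReg}$(c)$. Both $Y$ and $Y'$ map to $\overline{Y''}$, where $Y''$ is their pushout over $S_2$. Hence representatives of the isomorphism classes of positive admissible extensions form a directed system. Let $Y_\infty$ be its union.

We have $\Hom(K,Y_\infty)=0$ by Lemma~\ref{LemReg}$(b)$. Any element of $\Ext(K,Y_\infty)$ comes from an extension $0\to Y\to Y'\to K\to0$ with $Y$ in the system. Here $Y'$ is admissible. The class of this extension becomes zero in $\Ext(K,Y')$, and therefore in $\Ext(K,\overline{Y'})$ and in $\Ext(K,Y_\infty)$.
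\end{proof}

The representation $Y_\infty\odot W$ is the union of the $Y\odot W$, and the quotients $(Y/S_2)\odot W$ are negligible. Hence for every closed $L$ the restriction gives a bijection
\begin{equation}\label{univ}
 \Hom(Y_\infty\odot W,L)\cong\Hom(S_2\odot W,L).
\end{equation}
Define
\[
 A=\End(Y_\infty).
\]
The spaces $\Hom(X,Y_\infty)$ and $\Ext(X,Y_\infty)$ are left $A$-modules. By~\eqref{univ} with $W=k$ we identify $A$ with $\Hom(S_2,Y_\infty)$.

\begin{Lem}\label{LemFree}
If $Y$ is positive, then $\Hom(Y,Y_\infty)\cong A^{\theta(Y)}$ and $\Ext(Y,Y_\infty)=0$. If $T$ is negative, then $\Hom(T,Y_\infty)=0$ and $\Ext(T,Y_\infty)\cong A^{-\theta(T)}$.
\end{Lem}

\begin{proof}
Apply $\Hom(-,Y_\infty)$ to the sequences of Proposition~\ref{PropNeg}. The first one gives $\Ext(Y,Y_\infty)=0$ and $\Hom(Y,Y_\infty)\cong\Ext(S_0,Y_\infty)^{\theta(Y)}$. Taking $Y=S_2$, we find $\Ext(S_0,Y_\infty)\cong A$. The second sequence gives $\Hom(T,Y_\infty)=0$ and $\Ext(T,Y_\infty)\cong\Hom(S_2,Y_\infty)^{-\theta(T)}$.
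\end{proof}

\subsection{One-sided ideals}\label{secPID}

\begin{Prop}\label{PropPID}
The algebra $A$ is a principal ideal domain.
\end{Prop}

\begin{proof}
A non-zero $a\in A$ is non-zero on $S_2$. By Lemma~\ref{LemReg}$(c)$ it is injective on each member of the directed system, and hence on $Y_\infty$. So $A$ is a domain.

Consider the left ideals. For a positive $Y$ and a non-zero morphism $j\colon S_2\to Y$ define the left ideal
\[
 J(Y,j)=\{\varphi j\mid\varphi\in\Hom(Y,Y_\infty)\}\subset\Hom(S_2,Y_\infty)=A.
\]
Call a left ideal $J$ special if $J=J(Y,j)$ for some such pair with $\theta(Y)=1$. Denote by $|J|$ the least possible total dimension of this $Y$. Special ideals are principal by Lemma~\ref{LemFree}. Conversely, let $a\ne0$ and let $Y$ be a member of the directed system containing $a(S_2)$. Every morphism $Y\to Y_\infty$ extends to $Y_\infty$, so the ideal $Aa=J(Y,a|_{S_2})$ is special.

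Let $J=J(Y,j)$ and $J'=J(Y',j')$ be special, with $\theta(Y)=\theta(Y')=1$ and $\dim Y=|J|$. Then $J+J'=J(Y\oplus Y',j'')$, where $j''=(j,j')$. Choose $Y''\subset Y\oplus Y'$ maximal among the subrepresentations which contain $j''(S_2)$ and have $\theta=1$. Any larger subrepresentation has $\theta\ge2$, so $(Y\oplus Y')/Y''$ is positive. By Lemma~\ref{LemFree} every morphism $Y''\to Y_\infty$ extends to $Y\oplus Y'$. Hence $J+J'=J(Y'',j'')$ is special. The projection $Y''\to Y$ is non-zero and therefore injective. If it is bijective, then $J+J'=J$. Otherwise $|J+J'|<|J|$.

Let $I$ be a left ideal strictly containing a special ideal $J$. Let us add to $J$, one by one, principal left ideals generated by elements of $I$ not yet included. The number $|\cdot|$ drops at each step, so the process reaches $I$. Thus $I$ is special and $|I|<|J|$. We conclude that all left ideals are principal and that $A/Aa$ has finite length for every $a\ne0$.

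Now consider the right ideals. We first show that $a_1A+a_2A$ is principal. We may assume that $a_1$, $a_2$ are linearly independent over $k$, so they define an embedding $S_2^2\to Y_\infty$. Let $Y\subset Y_\infty$ be minimal among the finite-dimensional subrepresentations which contain its image and have $\theta=1$. Any proper subrepresentation of $Y$ containing this image has $\theta\ge2$. So $T=Y/S_2^2$ is negative. By Lemma~\ref{LemFree} the sequence
\[
 0\to\Hom(Y,Y_\infty)\to A^2\to\Ext(T,Y_\infty)\to0
\]
is exact and splits, and $\Hom(Y,Y_\infty)$ has a free generator $\iota$. Write the inclusion $Y\to Y_\infty$ as $d\iota$ with $d\in A$, and let $b_i\in A$ be the extension of $\iota a_i|_{S_2}$. Then $a_i=db_i$. The split embedding above sends $c\iota$ to $(cb_1,cb_2)$, so $b_1c_1+b_2c_2=1$ for some $c_1,c_2\in A$. Hence $a_1A+a_2A=dA$.

It remains to exclude an infinite chain $0\ne a_1A\subsetneq a_2A\subsetneq\cdots$. For such a chain $a_i=a_{i+1}c_i$ with non-units $c_i$. Then $Ac_1\supsetneq Ac_2c_1\supsetneq\cdots$ is an infinite chain of left ideals containing $Aa_1$. This is impossible, since $A/Aa_1$ has finite length.
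\end{proof}

\subsection{The action of $\OO(G)$}\label{secH}

\begin{Th}\label{ThReal}
Let $G$ be an affine algebraic group and $Z$ be a Galois object for $\OO(G)$. Then there exist a principal ideal domain $A$, an $\OO(G)$-module algebra structure on $A$ and a non-zero non-unit $f\in A$ with the following property. For every $G$-module $W$ of dimension $n$ there is an isomorphism of left $A$-modules
\begin{equation}\label{real}
 A^n/A^n\sigma_W(f)\cong(A/Af)^{\dim\Omega W}.
\end{equation}
\end{Th}

\begin{proof}
Let $A=\End(Y_\infty)$. The representation $Y_\infty\odot W$ is closed by adjunction, and $Y_\infty\otimes W$ is closed as a finite sum of copies of $Y_\infty$. By~\eqref{SW} and~\eqref{univ}, the morphisms from either of them to a closed $L$ correspond bijectively to the morphisms $S_2\otimes W\to L$. Hence there is a unique morphism
\[
 \psi_W\colon Y_\infty\odot W\to Y_\infty\otimes W
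\]
identical on $S_2\otimes W$, and it is an isomorphism. Define an algebra homomorphism $\sigma_W$ by
\[
 \sigma_W(a)=\psi_W(a\odot W)\psi_W^{-1}\in\End(Y_\infty\otimes W)=A\otimes\End(W).
\]
Morphisms to closed representations are determined by their restrictions, as in~\eqref{univ}. Therefore $\psi_W$ is natural in $W$, we have $\psi_k=\id$, and $\psi_{W\otimes W'}$ is the composition of $\psi_W\odot W'$ with the sum of $\dim W$ copies of $\psi_{W'}$. The last fact gives~\eqref{mult}. By Lemma~\ref{LemAct} we obtain an $\OO(G)$-module algebra structure on $A$.

Let $Y$ be the representation with $Y_0=0$, $Y_1=Y_2=k$ whose only non-zero map is $\gamma_1(1)=1\otimes1$. It is positive with $\theta(Y)=1$, and we have a non-split exact sequence
\[
 0\to S_2\xrightarrow{\,j\,}Y\to S_1\to0.
\]
Let $\iota$ be a free generator of $\Hom(Y,Y_\infty)$ and let $o\colon S_2\to Y_\infty$ be the inclusion. Define $f\in A$ by $fo=\iota j$. Since $\iota$ is injective, $f\ne0$. Since $\Ext(Y,Y_\infty)=0$, we have
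\[
 \Ext(S_1,Y_\infty)\cong A/Af.
\]
If $f$ were a unit, then $o$ would extend to a morphism $Y\to Y'$ for some member $Y'$ of the directed system. The induced morphism $S_1\to Y'/S_2$ is zero, because $Y'/S_2$ is negligible. So we would get a retraction $Y\to S_2$, which does not exist. Thus $f$ is not a unit.

Composition with $\iota$ is a bijection $\Hom(Y_\infty,L)\to\Hom(Y,L)$ for $L=Y_\infty$, and hence for $L=Y_\infty\odot W^*\cong Y_\infty^n$. By adjunction the map
\[
 (\iota\odot W)^*\colon\Hom(Y_\infty\odot W,Y_\infty)\to\Hom(Y\odot W,Y_\infty)
\]
is bijective. The map $(o\odot W)^*$ is bijective by~\eqref{univ}. These are maps of left $A$-modules, and $fo=\iota j$ implies
\[
 (o\odot W)^*(f\odot W)^*=(j\odot W)^*(\iota\odot W)^*.
\]
So $(f\odot W)^*$ and $(j\odot W)^*$ have isomorphic cokernels. The isomorphism $\psi_W$ identifies $(f\odot W)^*$ with the right multiplication by $\sigma_W(f)$ on the rows $A^n$. Since $Y\odot W$ is positive, Lemma~\ref{LemFree} shows that the cokernel of $(j\odot W)^*$ is $\Ext(S_1\odot W,Y_\infty)$. By~\eqref{SW} this is $(A/Af)^{\dim\Omega W}$.
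\end{proof}

\section{The noetherian property of smash products}\label{secMain}

We now apply Theorem~\ref{ThReal} to the Galois object of Section~\ref{secSL}, and then compare the result with the solvable case. Recall that a noetherian module has Krull dimension and that a module with Krull dimension has finite uniform dimension~\cite[Section~6.2]{MR}.

\subsection{Non-noetherian smash products}\label{secNon}

\begin{Th}\label{ThSL}
There is an $\OO(\SL_2)$-module algebra $A$ which is a principal ideal domain and for which $R=A\#\OO(\SL_2)$ is neither left nor right noetherian. Moreover, $R$ has no Krull dimension on either side.
\end{Th}

\begin{proof}
Take $A$ and $f$ from Theorem~\ref{ThReal} for the algebra~\eqref{EF}, and put $\sigma=\sigma_V$. By~\eqref{dim3} and~\eqref{real},
\begin{equation}\label{left23}
 A^2/A^2\sigma(f)\cong(A/Af)^3.
\end{equation}
Apply the functor $R\otimes_A-$. By~\eqref{conj} the matrix $\sigma(f)$ is conjugate over $R$ to $\operatorname{diag}(f,f)$, so we obtain
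\[
 (R/Rf)^2\cong(R/Rf)^3.
\]
The module $R/Rf=R\otimes_A(A/Af)$ is non-zero, since $R$ is free as a right $A$-module. Uniform dimension is additive on direct sums. Hence the cyclic module $R/Rf$ has infinite uniform dimension, and $R$ has no left Krull dimension.

The module~\eqref{left23} is a torsion module over the Ore domain $A$. So $\sigma(f)$ is invertible over the division ring of fractions of $A$, and it defines a free resolution of length one of this module. Applying $\Ext^1_A(-,A)$ to~\eqref{left23}, we obtain $A^2/\sigma(f)A^2\cong(A/fA)^3$. As above, this gives $(R/fR)^2\cong(R/fR)^3$ with $R/fR\ne0$, and $R$ has no right Krull dimension.
\end{proof}

\begin{Cor}\label{CorG}
Suppose that there is a non-trivial homomorphism of algebraic groups $\SL_2\to G$. Then $\OO(G)$ acts on a principal ideal domain $A$ so that $A\#\OO(G)$ is neither left nor right noetherian.
\end{Cor}

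\begin{proof}
Let $\OO(G)$ act on the algebra $A$ of Theorem~\ref{ThSL} through the Hopf algebra map $\OO(G)\to\OO(\SL_2)$. The homomorphism $\SL_2\to G$ has finite kernel, so it is a finite morphism. Therefore $A\#\OO(\SL_2)$ is finitely generated as a left and as a right module over the image of $A\#\OO(G)$. If the latter algebra were noetherian on some side, then so would be $A\#\OO(\SL_2)$.
\end{proof}

\begin{Rem}
The corollary applies in any characteristic to all connected reductive groups other than tori.
\end{Rem}

\subsection{Solvable groups and the criterion}\label{secSolv}

In this subsection $k$ has characteristic zero. A commutative Hopf algebra is noetherian iff it is finitely generated~\cite{Mol}, and it is reduced by Cartier's theorem. So the commutative noetherian Hopf algebras are exactly the algebras $\OO(G)$. We denote by $G^\circ$ the identity component of $G$ and let $G$ act on $\OO(G)$ by right translations. The following statement is an iteration of the classical basis theorems.

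\begin{Prop}\label{PropSolv}
Suppose that $G^\circ$ is solvable. Let $G$ act rationally by automorphisms on an algebra $R$, and let $\varphi\colon\OO(G)\to R$ be an equivariant algebra homomorphism. If $R^G$ is left noetherian, then so is $R$. The same holds on the right.
\end{Prop}

\begin{proof}
By passing to $R^{\rm op}$ it is enough to consider the left side. The algebra $R$ is a Hopf module over $\OO(G)$. By the fundamental theorem on Hopf modules~\cite[Theorem~1.9.4]{Mon}, the map $R^G\otimes\OO(G)\to R$, $a\otimes h\mapsto a\varphi(h)$, is bijective.

If $G$ is finite, then $R$ is a finitely generated $R^G$-module. Let $G=\mathbb G_m$ or $G=\mathbb G_a$, and let $x\in R$ be the image of the coordinate function. In the first case $xR^Gx^{-1}=R^G$, so $R$ is a skew Laurent ring over $R^G$. In the second case $G$ shifts $x$ by scalars, so $xa-ax\in R^G$ for $a\in R^G$, and $R$ is a differential polynomial ring over $R^G$. In these three cases $R$ is left noetherian, see~\cite[Chapter~1]{MR}.

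Now let $N\subset G$ be a closed normal subgroup such that the projection $G\to G/N$ has a section $\tau$ as a morphism of varieties. Suppose that the proposition holds for $N$ and for $G/N$. The map $\varphi$ restricts to an equivariant homomorphism $\OO(G/N)\to R^N$, so $R^N$ is left noetherian. The morphism $G\to N$, $g\mapsto\tau(gN)^{-1}g$, commutes with the right translations by $N$. It gives an $N$-equivariant homomorphism $\OO(N)\to\OO(G)\to R$. Hence $R$ is left noetherian, and the proposition holds for $G$.

The finite quotient $G/G^\circ$ has such a section. In characteristic zero a connected solvable group is an iterated semidirect product of copies of $\mathbb G_a$ and $\mathbb G_m$. So the general case follows by induction.
\end{proof}

\begin{Th}\label{ThMain}
Let $H=\OO(G)$ be a commutative noetherian Hopf algebra over an algebraically closed field of characteristic zero. The following conditions are equivalent.
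\begin{itemize}
\item[$(a)$] The group $G^\circ$ is solvable.
\item[$(b)$] For every left $($respectively, right$)$ noetherian $H$-module algebra $A$ the smash product $A\#H$ is left $($respectively, right$)$ noetherian.
\item[$(c)$] For every $H$-module algebra $A$ which is a principal ideal domain the smash product $A\#H$ is noetherian on at least one side.
\end{itemize}
\end{Th}

\begin{proof}
The right translations on the factor $H$ give a rational action of $G$ on $A\#H$ by automorphisms. Its algebra of invariants is $A$, and the inclusion $H\to A\#H$ is equivariant. Hence $(a)$ implies $(b)$ by Proposition~\ref{PropSolv}. Obviously $(b)$ implies $(c)$. If $G^\circ$ is not solvable, then by the Levi decomposition it contains a non-trivial connected semisimple subgroup. Any root of this subgroup gives a non-trivial homomorphism $\SL_2\to G$. Then $(c)$ fails by Corollary~\ref{CorG}.
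\end{proof}

\section*{Conclusion}

The Hilbert basis theorem does not extend to smash products with arbitrary noetherian Hopf algebras. It fails already when the base is a principal ideal domain and the Hopf algebra is the commutative algebra $\OO(\SL_2)$. For commutative Hopf algebras in characteristic zero the exact condition is that the group is solvable-by-finite, which resembles the condition in Hall's theorem on group rings.

The failure comes from an invertible $2\times3$ Manin matrix. Theorem~\ref{ThReal} transfers the difference between its two sizes from a Galois object to a torsion module over the base of a smash product.

We do not claim that the domain $A$ is finitely generated as an algebra, so the question for finitely generated $A$ is not decided here. Nor do we treat the non-solvable groups in positive characteristic which receive no non-trivial homomorphism from $\SL_2$.

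\appendix

\section{Twisting of linear matrices}\label{appTw}

Let $k\langle x\rangle=k\langle x_1,\dots,x_p\rangle$. A $d\times d$ matrix over this algebra is called \emph{full} if it is not a product of a $d\times(d-1)$ matrix and a $(d-1)\times d$ matrix. Let $\Gamma$ be the free group on $x_1,\dots,x_p$ with a bi-invariant total order. Denote by $D$ the Malcev--Neumann division ring, which consists of the series $\sum_{w\in\Gamma}c_ww$, $c_w\in k$, with well-ordered support. We need two classical facts.
\begin{itemize}
\item Let $\ell_i\in\Mat_d(k)$. If the matrix $\sum_i\ell_ix_i$ is not full, then multiplication on both sides by suitable invertible matrices over $k$ produces a zero block of size $r\times r'$ with $r+r'>d$~\cite[Corollary~6.3.6]{Cohn}. Equivalently, $\dim\sum_i\ell_iP<\dim P$ for some subspace $P\subset k^d$.
\item The division subring of $D$ generated by $k\langle x\rangle$ is the universal field of fractions of $k\langle x\rangle$~\cite{Lew}. In particular, every full matrix over $k\langle x\rangle$ is invertible over $D$.
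\end{itemize}
The next lemma combines them with the standard twisting of series by a representation of $\Gamma$.

\begin{Lem}\label{LemTw}
Let $\ell_1,\dots,\ell_p\in\Mat_d(k)$ satisfy $\dim\sum_i\ell_iP\ge\dim P$ for all subspaces $P\subset k^d$. Let $g_1,\dots,g_p\in{\rm GL}_n(k)$. Then $\dim\sum_i(\ell_i\otimes g_i)P\ge\dim P$ for all subspaces $P\subset k^d\otimes k^n$.
\end{Lem}

\begin{proof}
The matrix $\sum_i\ell_ix_i$ is full and hence invertible over $D$. Define a group homomorphism $\rho\colon\Gamma\to{\rm GL}_n(k)$ by $\rho(x_i)=g_i$. The formula $\sum_wc_ww\mapsto\sum_wc_w\rho(w)w$ does not enlarge the supports, and it defines a ring homomorphism $D\to\Mat_n(D)$. Applying it to the entries, we see that the matrix $\sum_i(\ell_i\otimes g_i)x_i$ is invertible over $D$. This matrix maps $P\otimes D$ to $Q\otimes D$, where $Q=\sum_i(\ell_i\otimes g_i)P$. Comparing the dimensions over $D$, we obtain $\dim Q\ge\dim P$.
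\end{proof}

\end{document}
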